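\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Every large integer is the sum of a prime and a Niven number}
\author{Claude}
\date{Autonomous unpublished manuscript}

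\begin{document}

\begin{abstract}
A positive integer is a Niven number in base $g$ if it is a multiple of its base-$g$ digit sum. We prove that for every $g\geq4$, and so in the decimal system, every sufficiently large integer is the sum of a prime and a Niven number. In bases $2$ and $3$ we prove this for all large odd integers, and for even integers with a power-saving exceptional set. For some integers the Niven summand must have a digit sum very far from average. The main step is therefore to show that the digit sum of a shifted prime can be prescribed exactly, throughout an explicit range whose length is proportional to the number of digits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Binary additive problems, in which every large integer is to be written as a sum of two elements of given sets of density zero, tend to be much harder than ternary ones. For the primes, the circle method proves Vinogradov's theorem, but gives Goldbach's conjecture only for almost all even integers. Sets defined by digits show the same divide. Leng and Sawhney \cite{LS} prove Vinogradov's theorem for primes with a missing digit in a large base. Harm and Johnston \cite{HJ} solve ternary problems involving primes and reversed primes, and reach almost all even integers in the binary one.

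A \emph{base-$g$ Niven number}, or Harshad number, is a positive integer $n$ divisible by its base-$g$ digit sum $s(n)$. By work of De Koninck, Doyon and K\'atai \cite{DDK} and of Mauduit, Pomerance and S\'ark\"ozy \cite{MPS}, their counting function is asymptotic to a constant multiple of $x/\log x$, so they are as sparse as the primes. Sanna \cite{Sanna} showed, under a form of the generalised Riemann hypothesis, that they are an additive basis. Thomas \cite{Thomas} proved unconditionally that for $g\geq3$ every large integer is a sum of three of them, and recorded the conjecture that two suffice. We solve the binary problem that lies between that conjecture and Goldbach's.

\begin{theorem}\label{thm:main}
Let $g\geq4$. Every sufficiently large integer is the sum of a prime and a base-$g$ Niven number.
\end{theorem}

Let $\mu_K\coloneqq(g-1)K/2$ be the mean digit sum of the integers in $[0,g^K)$. Thomas works with summands whose digit sums are $\mu_K+O(1)$. That is impossible here. If $N=p+n$, where $n$ is a Niven number with digit sum $k<p$, then $(k,N)=1$. However, an integer $N$ with $K$ digits can share a factor with every $k$ in an interval of length $(1-o(1))K\log g$ centred at $\mu_K$. We must therefore prescribe $s(N-p)$ exactly, at a distance $\gg K$ from its mean, and this confines $p$ to a set of $O(N^{1-c})$ integers.

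To state the theorem that does this, let $\theta_g$ be the infimum of the means of those probability distributions on $\{0,\ldots,g-1\}$ whose entropy exceeds $\frac14\log g$, and put
\[\Delta_g\coloneqq\frac{g-1}{2}-\theta_g.\]
We check in Section~\ref{sec:niven} that
\begin{equation}\label{eq:Delta}
\Delta_2\geq0.458,\qquad\Delta_3\geq0.92,\qquad\Delta_g>\log g\quad\text{for }g\geq4.
\end{equation}

\begin{theorem}\label{thm:digits}
Let $g\geq2$, $A\geq1$ and $\varepsilon>0$, and let $K$ be sufficiently large in terms of these. Let $Y,k,q,p_0$ be integers with
\[g^K\leq Y\leq Ag^K,\qquad|k-\mu_K|\leq(\Delta_g/2-\varepsilon)K,\qquad1\leq q\leq K^A.\]
Suppose that $(g-1)\mid q$, that $(p_0,q)=1$ and that $p_0\equiv Y+k\pmod{g-1}$. Then there are at least $g^{5K/8}$ primes $p\in[Y,Y+g^K)$ such that
\[p\equiv p_0\pmod q\qquad\text{and}\qquad s(p-Y)=k.\]
\end{theorem}

For example, when $K$ is large, every integer between $0.272K$ and $0.728K$ is the number of ones in some $K$-bit prime. Building on Mauduit and Rivat \cite{MR}, Drmota, Mauduit and Rivat \cite{DMR} proved a local limit theorem for $s(p)$, which M\"ullner and Shubin \cite{MS} have extended to two bases. These theorems produce primes only when $|k-\mu_K|\ll\sqrt{K\log K}$. Naslund \cite{Naslund} and J\"arviniemi \cite{Jarv} used primes in short intervals to find primes in which the proportion of binary ones is at least about $0.74$. Those arguments give an inequality for the digit sum and do not select its value, which is what we need.

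Let $r(N)$ be the number of primes $p$ for which $N-p$ is a base-$g$ Niven number. Theorem~\ref{thm:main} is contained in the following result.

\begin{theorem}\label{thm:count}
Let $g\geq2$.
\begin{enumerate}
\item If $g\geq4$, then $r(N)\gg_gN^{5/8}$ for all sufficiently large $N$.
\item If $g=2$ or $g=3$, the same bound holds for all sufficiently large odd $N$. It holds for all $N\leq x$ with $O(x^{0.34})$ exceptions if $g=2$, and with $O(x^{0.17})$ exceptions if $g=3$.
\item There is $c_g>0$ such that $r(N)\leq N^{1-c_g}$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

By the last part, the order of magnitude $N/(\log N)^2$ suggested by the densities is sometimes wrong by a power of $N$. We have not been able to remove the exceptional sets in bases $2$ and $3$. Section~\ref{sec:few} describes what this would require.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, and $\tau$ for the divisor function. The relation $m\sim M$ means $M\leq m<2M$, and $\E_{r<R}$ is the average over the integers $0\leq r<R$. A function is \emph{$1$-bounded} if its modulus is at most $1$. Implied constants, and the positive constants $c$ and $C$, may depend on $g$, $A$ and $\varepsilon$. The integer $K$ is always large, and
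\[X\coloneqq g^K,\qquad L\coloneqq\lfloor K^{1/4}\rfloor,\qquad L'\coloneqq\lfloor K^{1/3}\rfloor.\]

\section{An overview of the proof}
Most of the paper is devoted to Theorem~\ref{thm:digits}. We bring the digit sum close to $k$ by confining almost the whole upper half of the digits to a Cantor set of dimension slightly above $1/4$. Letting the leading digits run over a thin set is an idea used in \cite{Jarv}. We then detect the exact digit sum by a Fourier integral, so our major and minor arcs refer to the variable dual to the digit sum. Primes are detected by a sieve.

This section reduces Theorem~\ref{thm:digits} to one estimate on each kind of arc. Both rest on a lattice point count given in Section~\ref{sec:lattice}, and they are proved in Sections~\ref{sec:major} and~\ref{sec:minor}. Theorem~\ref{thm:count} is deduced in Section~\ref{sec:niven}.

\subsection{A probabilistic model for the digits}
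We may assume that $\varepsilon\leq\Delta_g/2$. Choose a rational probability vector with entropy above $\frac14\log g$ and mean below $\theta_g+\varepsilon$. Counting words with these digit frequencies by Stirling's formula, we find a number $d\in(1/4,1/2)$, an integer $B$ and a set $\mathcal D\subset[0,g^B)$ of at least $g^{dB}$ integers, all with the same digit sum, which is less than $(\theta_g+\varepsilon)B$. Put
\[\eta\coloneqq\min\Big(\frac{\varepsilon}{4g},\frac{d-1/4}{25}\Big),\qquad K_1\coloneqq\lceil(1/2+2\eta)K\rceil,\qquad H\coloneqq g^{K_1},\]
and let $K_2\leq(1-\eta)K$ be maximal with $K_2\equiv K_1\pmod B$. Note that $\eta<1/100$.

By the \emph{digits of $y$} we shall mean the digits of $y-Y$, in positions $0,\ldots,K-1$. Cut the positions in $[K_1,K_2)$ into blocks of length $B$. The remaining positions are \emph{free}, and each counts as a block of length one. Let $\by\in[Y,Y+X)$ be a random integer with independent blocks. Each free digit is uniform, and each other block is uniform either on $\mathcal D$ or on $g^B-1-\mathcal D$.

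If we always use $\mathcal D$, then
\[\E s(\by-Y)\leq\mu_K-(K_2-K_1)(\Delta_g-\varepsilon)\leq\mu_K-(\Delta_g/2-\varepsilon)K.\]
The symmetric inequality holds if we never use it. Switching one block at a time, we can therefore arrange that $k_0\coloneqq k-\E s(\by-Y)$ is $O(1)$. Define
\[w(y)\coloneqq X\,\prob(\by=y),\qquad\text{so that}\quad\sum_yw(y)=X,\quad0\leq w\leq X^{(1-d)/2}.\]
For a power $V$ of $g$, a \emph{$V$-cell} is an interval $Y+[jV,(j+1)V)$ with $j\in\Z$. The weight $w$ is constant on $H$-cells.

We shall use the regularity property
\begin{equation}\label{eq:reg}
\prob(\|t\by\|\leq\delta)\ll\delta^d\qquad(1/X\ll t\leq\delta\leq1).
\end{equation}
To see this, condition on the blocks above position $\log_g(1/t)$. The event then confines $\by$ to $O(1)$ intervals of length $2\delta/t$. This leaves $O(1)$ possibilities for the blocks between positions $\log_g(\delta/t)$ and $\log_g(1/t)$, each of probability $O(\delta^d)$.

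\subsection{Detecting primes}
For a function $h$ supported on the integers of $[Y,Y+X)$, consider the sums
\begin{equation}\label{eq:bilinear}
\sum_{m\sim M}\sum_na_mb_nh(mn),\qquad|a_m|,|b_n|\leq1.
\end{equation}
Put $C_0=2(A+1)$. Such a sum is of \emph{type I} if $1\leq M\leq C_0X^{2/5}$ and $b_n$ has period $q$. It is of \emph{type II} if $X^{2/5}/C_0\leq M\leq C_0X^{1/2}$. Let $XT(h)$ be the supremum of the moduli of all sums of either type. Then $T$ is a seminorm.

Let $X'=Y+X$, let $\rho$ be the indicator function of the integers with no prime factor below $(X')^{1/5}$, and set
\[\rho^-(y)\coloneqq\rho(y)\big(1-\#\{p\mid y:p\leq\sqrt{X'}\}\big).\]
On $[Y,X')$ this is a minorant for the indicator function of the primes. Write $\sum^*$ for a sum over $y\in[Y,X')$ with $y\equiv p_0\pmod q$. The next lemma is a simple case of Harman's sieve \cite{Harman}, and is proved in Appendix~\ref{sec:sieve}.

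\begin{lemma}\label{lem:sieve}
We have $\sum^*\rho^-(y)h(y)\ll XK^2T(h)$ for every $h$. Moreover,
\[{\sum}^*\rho^-(y)\asymp{\sum}^*|\rho^-(y)|\asymp\frac{X}{\varphi(q)K}.\]
\end{lemma}

\subsection{Counting primes with a given digit sum}
Let $S(y)$ be the sum of the free digits of $y$, each diminished by $(g-1)/2$. On the support of $w$ we have $s(y-Y)-k=S(y)-k_0$. Put
\[F_\alpha(y)\coloneqq w(y)e(\alpha S(y)).\]
If $y\equiv p_0\pmod q$, then $s(y-Y)-k$ is a multiple of $g-1$. For such $y$ it follows that
\begin{equation}\label{eq:integral}
w(y)\ind_{s(y-Y)=k}=(g-1)\int_{|\alpha|\leq1/(2g-2)}F_\alpha(y)e(-\alpha k_0)\dif\alpha.
\end{equation}
The major arc is $\mathfrak M\coloneqq\{|\alpha|\leq K^{-0.49}\}$, and the minor arcs $\mathfrak m$ are the rest of the range of integration.

For $y\in[Y,X')$, let $h^\sharp(y)$ be the average of $h$ over all integers in $[Y,X')$ that have the same lowest $L$ digits and the same highest $L'$ digits as $y$.

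\begin{prop}\label{prop:major}
For $\alpha\in\mathfrak M$ we have $T(F_\alpha-F_\alpha^\sharp)\ll\exp(-cK^{1/20})$.
\end{prop}

\begin{prop}\label{prop:minor}
For $\alpha\in\mathfrak m$ we have $T(F_\alpha)\ll\exp(-c\alpha^2K)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:digits}]
By \eqref{eq:integral}, Lemma~\ref{lem:sieve} and the two propositions,
\begin{multline*}
{\sum}^*\rho^-(y)w(y)\ind_{s(y-Y)=k}\\
=(g-1){\sum}^*\rho^-(y)\int_{\mathfrak M}F^\sharp_\alpha(y)e(-\alpha k_0)\dif\alpha+O\big(X\exp(-cK^{1/50})\big).
\end{multline*}
Let $K'\asymp K$ be the number of free positions other than the lowest $L$ and the highest $L'$. By independence, for $\alpha\in\mathfrak M$,
\[F_\alpha^\sharp(y)e(-\alpha k_0)=\big(1+O(|\alpha|L')\big)\Big(\frac{\sin\pi g\alpha}{g\sin\pi\alpha}\Big)^{K'}.\]
The last factor is positive, and its integral $I$ over $\mathfrak M$ satisfies $I\asymp K^{-1/2}$. As $|\alpha|L'=o(1)$, the integral in the previous display is $(1+o(1))I$, uniformly in $y$. By the second part of Lemma~\ref{lem:sieve}, the primes to be counted satisfy $\sum_pw(p)\gg XK^{-A-3/2}$. Their number is thus $\gg X^{(1+d)/2}K^{-A-3/2}$, which suffices because $d>1/4$.
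\end{proof}

\section{Consequences of the geometry of numbers}\label{sec:lattice}
In this section $M$ lies in the type II range. We study the pairs $(m,m')$ for which $mn$ and $m'n$ both lie in the support of $w$ for some $n$. Treating such pairs as lattice points follows Heath-Brown's work on sparse mean values \cite{HBsmooth,HBV}. For our particular set, the property \eqref{eq:reg} makes the count short.

\subsection{Degenerate slopes}
For $1\leq U\leq X^{1/2}$ and $\vartheta\asymp1$, let $\cL_U(\vartheta)$ be the set of integer points in the parallelogram
\[\cK\coloneqq\{(x_1,x_2):|x_1|\leq2M,\ |x_2-\vartheta x_1|\leq M/U\}.\]
Let $\lambda_1\leq\lambda_2$ be the successive minima of $\cK$. We recall the following standard facts \cite{Cassels}. We have $\lambda_1\lambda_2\asymp U/M^2$. There is a basis $v_1,v_2$ of $\Z^2$ with $v_i\in\lambda_i\cK$, and every point of $\cK$ is $t_1v_1+t_2v_2$ with $|t_i|\ll1/\lambda_i$.

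Call $\vartheta$ \emph{degenerate} if $\lambda_2>X^{-\eta}$. If $\vartheta$ is not degenerate, then $|\cL_U(\vartheta)|\ll M^2/U$. Let $\by'$ be an independent copy of $\by$.

\begin{lemma}\label{lem:degenerate}
We have $\E\big(|\cL_U(\by'/\by)|\,\ind_{\by'/\by\text{ degenerate}}\big)\ll X^{-8\eta}M^2/U$.
\end{lemma}

\begin{proof}
For degenerate $\vartheta$ we have $\lambda_1\ll X^\eta U/M^2=o(1)$ and $|\cL_U(\vartheta)|\ll X^\eta/\lambda_1$. Suppose that $\lambda/2<\lambda_1\leq\lambda$, where $\lambda$ is a power of two, and put $\delta=\lambda M/U\ll X^\eta/M$. The vector $v_1$ gives an integer $1\leq b\leq2M\lambda$ with $\|b\vartheta\|\leq\delta$.

Fix $b$ and $\by$. Since $b/\by\leq\delta$, \eqref{eq:reg} shows that $\|b\by'/\by\|\leq\delta$ has probability $O(\delta^d)$. This $\lambda$ therefore contributes $\ll(X^\eta/\lambda)\,M\lambda\,\delta^d$. The sum over $\lambda$ is $O(X^{2\eta}M^{1-d})$, and
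\[\frac{X^{2\eta}M^{1-d}}{M^2/U}\ll X^{2\eta+\frac12-\frac25(1+d)}=X^{2\eta-\frac25(d-\frac14)}\leq X^{-8\eta}.\qedhere\]
\end{proof}

This calculation is the source of the number $1/4$ in the definition of $\theta_g$.

\subsection{Pairs with a common cofactor}
For $\Phi\geq0$, define
\[\langle\Phi\rangle\coloneqq\frac1{XM}\sum_{m,m'\sim M}\Phi(m,m')\sum_nw(mn)w(m'n).\]
Take $U=cX/H$ with $c$ small. If $mn$ and $m'n$ lie in $H$-cells $I$ and $I'$, then $(m,m')\in\cL_U(y'/y)$ for all $y\in I$ and $y'\in I'$. There are $O(H/M)$ values of $n$ with $mn\in I$, and $w=(X/H)\prob(\by\in I)$ on $I$. Hence
\begin{equation}\label{eq:transfer}
\langle\Phi\rangle\ll\frac U{M^2}\,\E\sum_{(m,m')\in\cL_U(\by'/\by)}\Phi(m,m').
\end{equation}
In particular $\langle1\rangle\ll1$, by Lemma~\ref{lem:degenerate}.

\begin{lemma}\label{lem:spread}
Let $C$ be a large constant, let $X^{-\eta/4}\leq\sigma\leq1$, and let
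\[0<\delta\leq\min(X^{-\eta/2},HMX^{-1-2\eta}).\]
For real $\xi,\xi'$ we have $\langle\ind_{\|\xi m+\xi'm'\|\leq\delta}\rangle\ll\sigma$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\|b\xi\|>X^{-\eta}$ for all integers $1\leq b\leq C\sigma^{-2}$;
\item[(b)] $\xi'=-\xi$, and $\|b\xi\|>C\delta/(\sigma^3M)$ for all integers $1\leq b\leq C\sigma^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:transfer}. Degenerate slopes contribute $O(X^{-8\eta})$. The top $K-K_2\geq\eta K$ digits are uniform, so the other slopes with $|\vartheta-1|\leq\sigma$ contribute $O(\sigma)$. It is enough to show that, for every remaining $\vartheta$, at most $\sigma M^2/U$ points of $\cL_U(\vartheta)$ satisfy $\|\xi m+\xi'm'\|\leq\delta$.

Suppose otherwise, and put $\gamma_i=(\xi,\xi')\cdot v_i$. Some line parallel to $v_i$ contains $\gg\sigma/\lambda_i$ such points. Taking differences, we find $\gg\sigma/\lambda_i$ integer points $(t,t')$ in a parallelogram
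\[|t|\ll1/\lambda_i,\qquad|t\gamma_i-t'|\leq2\delta.\]
This number of points tends to infinity, while the area is $O(\delta/\lambda_i)=o(\sigma/\lambda_i)$. A symmetric convex set containing two independent integer points contains $O(\text{area})$ of them. So all our points are multiples of one primitive vector, whose first coordinate $b_i$ satisfies $1\leq b_i\ll1/\sigma$ and $\|b_i\gamma_i\|\ll\delta\lambda_i/\sigma$.

Let $b=b_1b_2\ll\sigma^{-2}$. As $v_1,v_2$ is a basis of $\Z^2$, there is $(\zeta,\zeta')\equiv b(\xi,\xi')\pmod{\Z^2}$ with $(\zeta,\zeta')\cdot v_i\ll\delta\lambda_i/\sigma^2$ for $i=1,2$. This linear form is then $O(\delta/\sigma^2)$ on $\cK$. Evaluating it at $(0,M/U)$ and $(M,\vartheta M)$ gives
\[\zeta'\ll\frac{\delta U}{\sigma^2M}\ll X^{-3\eta/2},\qquad\zeta+\vartheta\zeta'\ll\frac\delta{\sigma^2M}.\]
Thus $\zeta\ll X^{-3\eta/2}$, which contradicts (a). In case (b), $\zeta+\zeta'$ is an integer and so is zero. Then $|1-\vartheta|>\sigma$ gives $\zeta\ll\delta/(\sigma^3M)$, again a contradiction.
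\end{proof}

\subsection{Shifting the longer variable}
From now on $V$ denotes a power of $g$ with $X^{1/2+\eta}\leq V\leq H$. Call a function $W$ \emph{$V$-admissible} if it is constant on $V$-cells and $|W|\leq w$. The jumps of such a function have total size at most $2X/V$, so
\begin{equation}\label{eq:jumps}
\sum_n|W(m(n+r))-W(mn)|\leq2rX/V\qquad(m\geq1,\ r\geq0).
\end{equation}
We also have $\sum_nw(mn)\ll X/m$ for $m\leq H$.

\begin{lemma}\label{lem:shift}
Let $W$ be $V$-admissible, let $G$ be $1$-bounded on $\Z$, and let $R$ be a positive integer. Let $\cG$ be a set of pairs $(m,n)$, and let $\Phi\geq0$ satisfy
\[\big|\E_{r<R}G(m(n+r))\overline{G(m'(n+r))}\big|\leq\Phi(m,m')\quad\text{whenever }(m,n),(m',n)\in\cG.\]
Then every type II sum of $WG$ is
\[\ll X\langle\Phi\rangle^{1/2}+\frac{XMR}V+\sum_{\substack{m\sim M\\(m,n)\notin\cG}}w(mn).\]
\end{lemma}

\begin{proof}
Replace $n$ by $n+r$, average over $r<R$ and use \eqref{eq:jumps}. Apart from the last two terms of the bound, the sum becomes
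\[\sum_{n\ll X/M}\E_{r<R}\,b_{n+r}\sum_{m:\,(m,n)\in\cG}a_mW(mn)G(m(n+r)).\]
By Cauchy--Schwarz in $(n,r)$, the square of its modulus is $\ll(X/M)\cdot XM\langle\Phi\rangle$.
\end{proof}

\section{Major arcs contribution}\label{sec:major}
On the major arc we expand $e(\alpha S)$ into products involving few digits, as in the moment method of \cite{BK,DMR}. Two lemmas handle these products.

\subsection{Rational phases}
\begin{lemma}\label{lem:rational}
Let $W$ be $V$-admissible, and let $\xi$ be a rational number whose denominator $Q$ in lowest terms satisfies $2^L\leq Q\leq V/2^L$. Then $T(We(\xi\,\cdot))\ll2^{-L/20}$.
\end{lemma}

\begin{proof}
Put $Z=2^{L/10}=X^{o(1)}$. For a type II sum, use Lemma~\ref{lem:shift} with $\cG$ the set of all pairs and
\[R=\lfloor V/(MZ)\rfloor,\qquad\Phi(m,m')=Z^{-1}+\ind_{\|\xi(m-m')\|\leq Z/R}.\]
Lemma~\ref{lem:spread}(b) applies with $\sigma=1/Z$ and $\delta=Z/R\ll Z^2M/V$. Indeed, for $b\leq CZ^2$ we have $\|b\xi\|\geq1/Q\geq Z^{10}/V$, whereas $\delta/(\sigma^3M)\ll Z^5/V$. So $\langle\Phi\rangle\ll1/Z$, as required.

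For a type I sum, let $Q'\geq Q/q$ be the denominator of $q\xi$. The multiples $m$ of $Q'$ contribute $O(X/Q')$. For other $m$, split $n$ according to its class modulo $q$ and the $V$-cell of $mn$, and sum geometric progressions. This gives
\[\ll\frac{qX}V\sum_{m\sim M,\ Q'\nmid m}\frac1{\|q\xi m\|}\ll\frac{qX(M+Q)K}V.\]
Both contributions are $O(X/Z)$.
\end{proof}

\subsection{Removing the constraints on the digits}
The next lemma replaces the Cantor weight by a constant. Its second step linearises the logarithm on small pieces of the Cantor set, in the manner of Kaufman \cite{Kaufman}.

\begin{lemma}\label{lem:smooth}
Let $\Pi$ be a product of $1$-bounded functions of single free digits, all in positions at least $\log_gV$, and let $W=w\Pi$. Then every type II sum of $W-W^\sharp$ is $O(Xe^{-cL'})$.
\end{lemma}

\begin{proof}
We may suppose that $b_n=0$ unless $n\asymp X/M$. Fix a Schwartz function $\phi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $1\leq U\leq X^{1/2}$, put
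\[\beta_U(t)\coloneqq\sum_n\frac{b_n}nU\phi(U(t-\log n)),\qquad\Sigma_U(W)\coloneqq\sum_{m\sim M}\frac{a_m}m\sum_yW(y)\beta_U\Big(\log\frac ym\Big).\]
The points $\log n$ have spacing $\asymp M/X\ll1/U$. Hence $\beta_U\ll1$, $\beta_U'\ll U$ and $\|\beta_U\|_1\ll1$. Let $U_0=g^{L'/2}$, and let $U_1$ be the largest number of the form $2^jU_0$ not exceeding $X^{1/2}$.

\emph{Step 1. The type II sum of $W$ is $\Sigma_{U_1}(W)+O(X^{1-\eta})$.}
Regard $W$ as a step function on $\R$. Replacing the sum over $y$ by an integral costs $O(U_1)$, and the substitution $y=mne^t$ turns this integral into
\[m\sum_nb_n\int_\R W(mne^t)e^t\,U_1\phi(U_1t)\dif t.\]
Counting jumps as in \eqref{eq:jumps}, we have
\[\sum_{n\asymp X/M}|W(mne^t)e^t-W(mn)|\ll\frac XV\Big(1+\frac{|t|X}M\Big)\]
for $|t|\leq1$. This also holds for $|t|>1$, where the left side is $O(X/M)$. So the integral is $m\sum_nb_nW(mn)+O(X^{3/2}/V)$, as needed.

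\emph{Step 2. For $U_0\leq U\leq U_1/2$ we have $\Sigma_{2U}(W)-\Sigma_U(W)\ll XU^{-c}$.}
Let $\gamma=\beta_{2U}-\beta_U$. Then $\|\gamma\|_2\ll1$, and $\widehat\gamma(\omega)$ is supported on $U\leq|\omega|\leq4U$. We must show that
\begin{equation}\label{eq:piece}
\E_{m\sim M}\big|\E\,\Pi(\by)\gamma(\log(\by/m))\big|\ll U^{-c}.
\end{equation}
Let $Z=g^j$ be the largest power of $g$ with $Z\leq U^\eta$. Let $\bx-Y$ be the contribution to $\by-Y$ of the top $2j$ digits, all of which are free. Consider also the blocks contained in the range of positions $i$ with $X/U\leq g^i<ZX/U$. These lie below the top $2j$ digits. Let $\bv$ be their contribution, minus the least value that this contribution can take.

Then $\by_1\coloneqq\by-\bv$ is independent of $\bv$, and has the law of $\by$ conditioned on $\bv=0$. We can write $\Pi(\by)=\Pi_1(\by_1)\psi(\bv)$ with $1$-bounded factors. Since $\bv\ll ZX/U$, $|\by_1-\bx|\leq X/Z^2$ and $Z^3\leq U$, we have
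\[\log\by=\log\by_1+\bv/\bx+O(1/(ZU)).\]
Put $\gamma_x(t)=\E\,\psi(\bv)\gamma(t+\bv/x)$. Let $\nu_x$ be the law of $\log(\by_1/m)$ given $\bx=x$, where $m\sim M$ is uniform and independent. The left side of \eqref{eq:piece} is then
\begin{equation}\label{eq:piece2}
\ll Z^{-1}+\E\int|\gamma_\bx|\dif\nu_\bx.
\end{equation}

Partition $\R$ into intervals $I$ of length $c/U$, with $c$ small. If $\log(y/m)$ and $\log(y'/m')$ lie in the same $I$, then $(m,m')\in\cL_U(y'/y)$. The event $\{\bx=x,\bv=0\}$ has probability $\gg Z^{-3}$. Lemma~\ref{lem:degenerate} therefore gives
\[\sum_I\nu_x(I)^2\ll U^{-1}(1+Z^6X^{-8\eta})\ll U^{-1}.\]
By Plancherel's theorem $\|\gamma_x'\|_2\ll U\|\gamma_x\|_2$, and so
\[\sum_I\sup_I|\gamma_x|^2\ll U\|\gamma_x\|_2^2+\|\gamma_x\|_2\|\gamma_x'\|_2\ll U\|\gamma_x\|_2^2.\]
Cauchy--Schwarz now yields $\int|\gamma_x|\dif\nu_x\ll\|\gamma_x\|_2$.

Let $\bv'$ be an independent copy of $\bv$. By Plancherel's theorem again,
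\[\E\|\gamma_\bx\|_2^2\ll\sup_{U\leq|\omega|\leq4U}\E_{\bv,\bv'}\big|\E_\bx e(\omega(\bv-\bv')/\bx)\big|.\]
The variable $\bx$ is uniform on a grid of spacing $X/Z^2$, and the phase has derivative $O(Z/X)$. With error $O(1/Z)$ we may thus take $\bx$ to be uniform on the real interval $[Y,X']$. By the first derivative test, the inner average is $O(Z^{-1/2})$ unless $|\bv-\bv'|\leq Z^{1/2}X/U$. Given $\bv'$, this event leaves $O(1)$ possibilities for the upper half of the blocks of $\bv$, so it has probability $O(Z^{-d/2})$. Hence \eqref{eq:piece2} is $O(Z^{-d/4})$, which proves \eqref{eq:piece}.

\emph{Step 3. Conclusion.}
Summing over dyadic $U$, we see that the type II sum of $W$ is $\Sigma_{U_0}(W)+O(Xe^{-cL'})$. The same holds for $W^\sharp$. Indeed, up to a constant of modulus at most $1$, it is a function of the same form as $W$ for the model in which all digits are free, and \eqref{eq:reg}, Lemma~\ref{lem:degenerate} and Steps 1 and 2 hold in that model.

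Finally, $W-W^\sharp$ has sum zero on every $X/g^{L'}$-cell, and $\beta_{U_0}(\log(y/m))$ varies by $O(U_0g^{-L'})$ on such a cell. Therefore $\Sigma_{U_0}(W-W^\sharp)\ll Xg^{-L'/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:major}}
Let $J=\lceil K^{1/20}\rceil$, and write
\[e(\alpha S)=\sum_{j<J}\frac{(2\pi i\alpha S)^j}{j!}+\mathcal R,\qquad|\mathcal R|\leq\frac{|2\pi\alpha S|^J}{J!}.\]
The variable $S(\by)$ is a sum of bounded independent variables of mean zero, so $\E S(\by)^{2J}\leq(CJK)^J$. Thus $\E|\mathcal R(\by)|^2\leq(C\alpha^2K/J)^J\leq e^{-2J}$. By Shiu's theorem \cite{Shiu}, the sum of $\tau^2$ over an $H$-cell in $[Y,X')$ is $O(HK^3)$. Hence
\[T(w\mathcal R)\leq\E\,\tau(\by)|\mathcal R(\by)|\ll K^{3/2}e^{-J}.\]
The function $(w\mathcal R)^\sharp$ is the conditional expectation of $\mathcal R(\by)$ given some uniform digits. Its mean square is therefore at most $e^{-2J}$, and the same bound holds for $T((w\mathcal R)^\sharp)$.

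Expand the powers of $S$, and split every resulting function of a single digit into its mean and a part of mean zero. The Taylor polynomial becomes a linear combination, with coefficients of total modulus at most $K^{2J}$, of products $\Pi=\prod_{i\in\mathcal S}\psi_i$. Here $\mathcal S$ is a set of at most $J$ free positions, and $\psi_i$ is a $1$-bounded function of the $i$th digit with mean zero. As $J\log K=o(L)$, it suffices to prove that
\begin{equation}\label{eq:monomial}
T\big(w\Pi-(w\Pi)^\sharp\big)\ll e^{-cL}.
\end{equation}

Since $JL=o(K)$, there is an integer $i_1\in[(1/2+\eta)K,K_1]$ such that $\mathcal S$ misses $[i_1-L,i_1)$. Put $V=g^{i_1}$. Write $w\Pi=W\Pi_0$, where $\Pi_0$ is the product of the $\psi_i$ with $i<i_1$. The function $W$ is $V$-admissible.

Suppose first that $\Pi_0$ involves a position at least $L$, and let $j$ be its highest position. Then $(w\Pi)^\sharp=0$. The function $\Pi_0$ has period $g^{j+1}$. Its Fourier coefficients have total modulus at most $K^{2J}$, because those of each factor have total modulus $O(K)$. As $\psi_j$ has mean zero, only the frequencies $h/g^{j+1}$ with $g\nmid h$ occur. The reduced denominator of such a frequency is divisible by $\ell^j$ for some prime $\ell\mid g$, so it lies between $2^L$ and $V/2^L$. Lemma~\ref{lem:rational} gives \eqref{eq:monomial}.

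Otherwise $\Pi_0$ has period $g^L$, and $w\Pi-(w\Pi)^\sharp=\Pi_0(W-W^\sharp)$. In a type II sum, split $m$ and $n$ into classes modulo $g^L$. Lemma~\ref{lem:smooth} gives the bound $O(Xg^{2L}e^{-cL'})$, which is enough. In a type I sum, $n\mapsto b_n\Pi_0(mn)$ has period $qg^L$. Its sum over the $n$ with $mn$ in a given $V$-cell is thus independent of the cell, up to $O(qg^L)$. The main terms cancel because $W-W^\sharp$ has total sum zero, and what remains is $O(Mqg^LX/V)=O(X^{0.91})$. \qed

\section{Minor arcs contribution}\label{sec:minor}
Put $\nu=\lfloor\eta K/100\rfloor$ and $P=g^\nu$. We work in base $P$, keep one digit, and discard all the others by means of shifts that leave them unchanged. This adapts the method introduced by Spiegelhofer \cite{Spiegelhofer} and developed in \cite{Toumi,MS}. The extra difficulty here is that the relevant pairs $(m,m')$ form a sparse set, and Lemma~\ref{lem:spread} deals with this.

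\subsection{Cancellation from one digit}
The following is a form of the Gowers uniformity of the digit sum, which goes back to Konieczny \cite{Konieczny}.

\begin{lemma}\label{lem:box}
Fix an integer $D\geq1$, and let $|\alpha|\leq1/(2g-2)$. There are a non-empty set $\cT$ of integers in $[0,P^{1/2})$ and a set $\mathcal B$ of $O(P^{1-c})$ integers in $[0,P)$ with the following property. If $x\in[0,P)\setminus\mathcal B$ is an integer, and $\Psi_1,\ldots,\Psi_D$ are $1$-bounded functions on $\cT^D$ with $\Psi_i(t)$ independent of $t_i$, then
\[\Big|\E_{t\in\cT^D}\,e\big(\alpha s((x+t_1+\dots+t_D)\bmod P)\big)\prod_i\Psi_i(t)\Big|\leq\exp(-c\alpha^2K).\]
The constants may depend on $D$, but not on $\alpha$.
\end{lemma}

\begin{proof}
Choose $E$ with $g^E>D$, and put $\Gamma=g^{E+2}$. Let
\[\partial(x)\coloneqq\sum_{j=0}^D(-1)^{D-j}\binom Djs(x+j).\]
The difference $s(g^{E+1}-D+j)-s(g^E-D+j)$ is $g-1$ for $0\leq j<D$, and is $0$ for $j=D$. So the values of $\partial$ at $g^E-D$ and $g^{E+1}-D$ differ by $g-1$. One of these two points, say $x_*$, therefore satisfies $\|\alpha\partial(x_*)\|\geq|\alpha|/2$.

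Let $l_0\asymp K$ be maximal with $\Gamma^{2l_0}\leq P^{1/2}$, and let
\[\cT\coloneqq\Big\{\sum_{l<l_0}\epsilon_l\Gamma^{2l+1}:\epsilon_l\in\{0,1\}\Big\}.\]
Call $l<l_0$ a \emph{site} of $x$ if the base-$\Gamma$ digits of $x$ in positions $2l$ and $2l+1$ are $0$ and $x_*$. Let $\mathcal B$ consist of the $x$ with fewer than $l_0/(2\Gamma^2)$ sites. Chernoff's inequality gives $|\mathcal B|\ll P^{1-c}$.

Write $\epsilon_{i,l}$ for the coordinates of $t_i$, and fix those for which $l$ is not a site. When $\sum_it_i$ is added to $x$ in base $\Gamma$, all carries are at most $1$. At a site, no carry enters or leaves position $2l+1$. Our exponential is therefore a constant multiple of
\[\prod_{l\text{ a site}}e\big(\alpha s(x_*+\epsilon_{1,l}+\dots+\epsilon_{D,l})\big).\]
Now $D$ applications of Cauchy--Schwarz remove the $\Psi_i$. They bound the $2^D$th power of the modulus of the average by the product, over all sites, of
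\[\E_{\epsilon^0,\epsilon^1\in\{0,1\}^D}\,e\Big(\alpha\sum_{\omega\in\{0,1\}^D}(-1)^{|\omega|}s\big(x_*+\epsilon_1^{\omega_1}+\dots+\epsilon_D^{\omega_D}\big)\Big).\]
The inner sum is $0$ if $\epsilon_i^0=\epsilon_i^1$ for some $i$. Otherwise it is $\pm\partial(x_*)$, with both signs equally likely. So this average equals $1-2^{-D}(1-\cos2\pi\alpha\partial(x_*))\leq1-c\alpha^2$. There are $\gg K$ sites, and the lemma follows.
\end{proof}

\subsection{Discarding the other digits}
For $y\in\Z$, put $G(y)=e(\alpha s((y-Y)\bmod H))$. Then $F_\alpha=WG$, where $W$ is $H$-admissible. Let $j_1=\lceil100/\eta\rceil$. We can write $G=\prod_{j=0}^{j_1}G_j$, where $G_j(y)$ is a unimodular function of
\[y^{(j)}\coloneqq\lfloor(y-Y)/P^j\rfloor\bmod P.\]
Here $G_j=1$ if $P^j\geq H$, and $G_{30}(y)=e(\alpha s(y^{(30)}))$.

Apply Lemma~\ref{lem:box} with $D=2j_1+1$. Let $\cE$ be the set of $y\in\Z$ such that either $y^{(30)}\in\mathcal B$, or $\|(y-Y)/P^j\|\leq P^{-1/3}$ for some $j\geq1$ with $P^j<H$. This set has period $H$ and density $O(X^{-c})$. By the divisor bound, there is a constant $c_0\in(0,\eta)$ such that
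\begin{equation}\label{eq:exceptional}
\sum_yw(y)\tau(y)\ind_\cE(y)\ll X^{1-c_0}.
\end{equation}

Let $R\geq P^{40}$ be an integer. Call a pair of integers $(m_1,m_2)$ \emph{generic} if
\begin{enumerate}
\item[(G1)] $\ell^\nu\nmid m_1$ for every prime $\ell\mid g$, and
\item[(G2)] $\|h_0m_1/P^{31}+h\beta\|>P^8/R$ for all integers $0<|h_0|\leq P^5$ and $|h|\leq P^5$, and all
\[\beta\in\{m_1/P^{j+1}:36\leq j\leq j_1\}\cup\{m_2/P^{j+1}:0\leq j\leq j_1\}.\]
\end{enumerate}

\begin{lemma}\label{lem:discard}
If $(m_1,m_2)$ is generic, then for all integers $y_1,y_2$,
\[\E_{r<R}G(y_1+m_1r)\overline{G(y_2+m_2r)}\ll\exp(-c\alpha^2K)+\sum_{i=1}^2\E_{r<R}\ind_\cE(y_i+m_ir).\]
\end{lemma}

\begin{proof}
The summand is the product of $G_{30}(y_1+m_1r)$ and $D$ other factors. Number these from $1$ to $D$. If the $i$th is $G_j(y_1+m_1r)$ put $\beta_i=m_1/P^{j+1}$, and if it is $\overline{G_j(y_2+m_2r)}$ put $\beta_i=m_2/P^{j+1}$. We claim that there are integers $r_i$ with
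\begin{equation}\label{eq:ri}
|r_i|\leq R/P^2,\qquad\|r_i\beta_i\|\leq P^{-2},\qquad\|r_im_1/P^{31}-1/P\|\leq P^{-2}.
\end{equation}

For a factor $G_j(y_1+m_1r)$ with $j\leq35$ and $j\neq30$, take $r_i\in[0,P^{36})$ with $r_im_1\equiv P^{30}\pmod{P^{36}}$. This congruence is soluble by (G1).

For the other factors we use (G2). Let $Q=P^5$ and $\Theta(t)=\cos^{2Q}(\pi t)$. This is a trigonometric polynomial of degree $Q$. Its coefficients are non-negative and sum to $1$, and its constant coefficient is at least $1/(2Q+1)$. Let $r$ be the difference of two independent uniform integers in $[0,\lfloor R/P^2\rfloor)$. Then $\E e(r\theta)\geq0$ for all $\theta$, and $\E e(r\theta)\leq P^{-12}$ if $\|\theta\|>P^8/R$. Expanding both polynomials, we obtain
\[\E\,\Theta(rm_1/P^{31}-1/P)\,\Theta(r\beta_i)\geq(2Q+1)^{-2}-P^{-12}>e^{-P}.\]
As $\Theta(t)<e^{-P}$ for $\|t\|>P^{-2}$, some $r$ satisfies \eqref{eq:ri}.

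For $t\in\cT^D$ write $r(t)=r+\sum_ir_it_i$. Since $r(t)-r\ll R/P$, replacing $r$ by $r(t)$ changes the average over $r<R$ of a bounded function by $O(1/P)$. Make this replacement and average over $t$. Call $(r,t)$ \emph{good} if none of $y_1+m_1r$, $y_1+m_1r(t)$ and $y_2+m_2r(t)$ lies in $\cE$. The proportion of pairs that are not good is within the claimed bound.

Let $(r,t)$ be good, and let the $i$th factor be $G_j$ or $\overline{G_j}$, evaluated at $y$. By \eqref{eq:ri}, setting $t_i=0$ moves $(y-Y)/P^j$ by at most $P^{-1/2}$ modulo $P$. This does not change the factor. For $j\geq1$ the reason is that $y\notin\cE$ or $G_j=1$, and for $j=0$ it is that the movement is an integer. So the factor agrees with a $1$-bounded function $\Psi_{i,r}(t)$ that is independent of $t_i$.

In the same way, \eqref{eq:ri} shows that
\[(y_1+m_1r(t))^{(30)}\equiv x+t_1+\dots+t_D\pmod P,\qquad x\coloneqq(y_1+m_1r)^{(30)}\notin\mathcal B.\]
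We may now apply Lemma~\ref{lem:box} for each $r$ with $y_1+m_1r\notin\cE$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:minor}}
Errors of size $X^{1-c}$ are acceptable throughout.

Consider first a type II sum, and take $R=\lfloor HX^{-\eta}/M\rfloor\gg X^\eta\geq P^{100}$. Let $\cG$ be the set of $(m,n)$ with $\E_{r<R}\ind_\cE(m(n+r))\leq X^{-c_0/2}$. By \eqref{eq:jumps} and \eqref{eq:exceptional},
\begin{equation}\label{eq:badmass}
\sum_{m\sim M}\sum_nw(mn)\,\E_{r<R}\ind_\cE(m(n+r))\ll X^{1-c_0}.
\end{equation}
The pairs outside $\cG$ therefore have total weight $O(X^{1-c_0/2})$. By Lemmas~\ref{lem:shift} and~\ref{lem:discard}, it remains to show that
\[\langle\ind_{(m,m')\text{ not generic}}\rangle\ll X^{-c}.\]

We use Lemma~\ref{lem:spread}(a) with $\delta=P^8/R$. This is allowed because $P\leq X^{\eta/100}$ and $H^2\geq X^{1+4\eta}$. For (G1), take $\xi=\ell^{-\nu}$, $\xi'=0$ and $\sigma=2^{-\nu/3}$. A failure of (G2) means that one of $O(P^{10})$ inequalities $\|\xi m+\xi'm'\|\leq\delta$ holds, and in each of them
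\begin{equation}\label{eq:xisize}
P^{-31}/2\leq|\xi|\leq2P^{-26}.
\end{equation}
With $\sigma=P^{-11}$ we have $\|b\xi\|\geq P^{-31}/2>X^{-\eta}$ for $1\leq b\leq C\sigma^{-2}$. So these inequalities contribute $O(1/P)$ in total.

For a type I sum, take $R=\lfloor HX^{-\eta}/(qM)\rfloor$ and shift $n$ by $qr$. As $b_n$ has period $q$, the sum is
\[\sum_{m\sim M}\sum_na_mb_nW(mn)\,\E_{r<R}G(mn+qmr)+O(X^{1-\eta}).\]
Apply Lemma~\ref{lem:discard} with $(m_1,m_2)=(qm,0)$ and any fixed $y_2\notin\cE$. The terms involving $\cE$ are bounded as in \eqref{eq:badmass}.

Each $m$ for which $(qm,0)$ is not generic contributes $O(X/M)$. There are $O(qM2^{-\nu})$ values of $m$ for which (G1) fails. If (G2) fails, then $\|\xi qm\|\leq P^8/R$ for one of $O(P^{10})$ numbers $\xi$ satisfying \eqref{eq:xisize}. Since $P^8/R<|\xi q|/2$, the integers nearest to $\xi qm$ for such $m$ are distinct and non-zero, and they have size $O(qMP^{-26})$. So (G2) fails for $O(qMP^{-16})$ values of $m$, which completes the proof. \qed

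\section{Restricting to Niven numbers}\label{sec:niven}
As in \cite{Thomas}, we fix the digit sum $k$ of the Niven summand in advance, so that divisibility by the digit sum becomes a congruence. We need $(N-k,k(g-1))=1$, and we call such a $k$ \emph{suitable} for $N$.

\subsection{A choice of $k$}
\begin{lemma}\label{lem:choice}
Fix $0<\kappa<\kappa'$ and $\varepsilon>0$, and let $K$ be large. If no $k\in[\kappa K,\kappa'K]$ is suitable for the positive integer $N$, then $N$ is divisible by an integer $Q\geq\exp((\kappa'-\kappa-\varepsilon)K)$ that depends only on $K$ and on $N\bmod(g-1)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of primes that divide $g-1$ but not $N$. Any $k$ whose set of prime factors is exactly $\mathcal P$ is suitable. If $|\mathcal P|\geq2$, the ratio of consecutive such $k$ tends to $1$, so one of them lies in the interval. Hence $|\mathcal P|\leq1$.

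If $\mathcal P$ is empty, every prime in the interval is suitable unless it divides $N$. Take $Q$ to be the product of these primes, and use the prime number theorem.

Suppose that $\mathcal P=\{\ell\}$. The interval contains no power of $\ell$, so $\kappa'/\kappa<\ell$, and the intervals $I_i=\ell^{-i}[\kappa K,\kappa'K]$ for $i\geq0$ are disjoint. Let $p>g$ be a prime in $I_i$, with $p\not\equiv N\pmod\ell$ if $i=0$. Then $\ell^ip$ is suitable unless $p\mid N$. Let $Q$ be the product of all these primes with $i\leq i_0$. By the prime number theorem in progressions,
\[\log Q=\Big(\frac{\ell-2}{\ell-1}+\sum_{i=1}^{i_0}\ell^{-i}+o(1)\Big)(\kappa'-\kappa)K.\]
As $\frac{\ell-2}{\ell-1}+\sum_{i\geq1}\ell^{-i}=1$, a large fixed $i_0$ gives the result.
\end{proof}

\subsection{The lower bounds}
We first verify \eqref{eq:Delta}. For $g\leq5$ we use the distribution on $\{0,1\}$ with the mean shown below.
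\[\begin{array}{c|cccc}
g&2&3&4&5\\\hline
\text{mean}&0.042&0.08&1/9&1/4\\
\text{entropy}&0.1742\ldots&0.2787\ldots&0.3488\ldots&0.5623\ldots\\
\frac14\log g&0.1732\ldots&0.2746\ldots&0.3465\ldots&0.4023\ldots
\end{array}\]
This gives the bounds for $\Delta_2$ and $\Delta_3$. It also gives
\[\Delta_4\geq25/18=1.3888\ldots>1.3862\ldots=\log4\]
and $\Delta_5\geq7/4>\log5$. For $g\geq6$, mix the point mass at $0$ and the uniform distribution with weights $3/4$ and $1/4$. Entropy is strictly concave, so $\theta_g\leq(g-1)/8$ and $\Delta_g\geq3(g-1)/8>\log g$.

\begin{proof}[Proof of Theorem~\ref{thm:count}(1) and (2)]
Let $\varepsilon$ be small, choose $K$ with $2g^K\leq N<2g^{K+1}$, and let $\kappa<\kappa'$ be the numbers $(g-1)/2\pm(\Delta_g/2-\varepsilon)$. Suppose that $k\in[\kappa K,\kappa'K]$ is suitable. Apply Theorem~\ref{thm:digits} with
\[A=2g,\qquad Y=N-g^K+1,\qquad q=k(g-1),\qquad p_0=N-k,\]
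and with $(g-1)K-k$ as the prescribed digit sum. For each prime $p$ obtained, the integer $N-p=g^K-1-(p-Y)$ has digit sum $k$ and is divisible by $k$. Hence $r(N)\geq g^{5K/8}\gg N^{5/8}$.

If there is no suitable $k$, then by Lemma~\ref{lem:choice} the integer $N$ is a multiple of one of $O(1)$ integers, each at least $\exp((\Delta_g-3\varepsilon)K)$. For $g\geq4$ this exceeds $N$, by \eqref{eq:Delta}, and (1) follows.

For $g=2,3$, summing over $K$ shows that there are $O(x^{1-(\Delta_g-3\varepsilon)/\log g})$ such $N\leq x$. We have $1-0.458/\log2<0.34$ and $1-0.92/\log3<0.17$. In these bases $\kappa'/\kappa>2$, so the interval contains a power of $2$, and this is suitable for every odd $N$.
\end{proof}

\subsection{Integers with few representations}\label{sec:few}
\begin{proof}[Proof of Theorem~\ref{thm:count}(3)]
Fix $0<\varepsilon<1$, and let $I$ be the interval of length $(1-\varepsilon)K\log g$ centred at $\mu_K$. For large $K$ it lies in $(1,gK)$, since $\log g<g-1$. The product of the primes that lie in $I$ or are at most $\sqrt{gK}$ is $g^{(1-\varepsilon+o(1))K}$. It therefore has a multiple $N\in[g^{K-1},g^K)$, and every integer in $I$ has a prime factor in common with $N$.

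Let $N=p+n$, where $n$ is a Niven number. If $s(n)\in I$, then some prime factor of $s(n)$ divides both $N$ and $n$, and so $p\leq gK$. By Hoeffding's inequality, only $O(N^{1-c})$ integers $n<g^K$ have $s(n)\notin I$.
\end{proof}

For the integers $N$ just constructed with $\varepsilon$ small, a representation with $p>gK$ needs $s(N-p)/K\notin[0.154,0.846]$ in base $2$, and $s(N-p)/K\notin[0.451,1.549]$ in base $3$. Constraints on the upper half of the digits can move the mean digit sum only within an interval of length $(g-1)K/2$. The bases $g\geq4$ are exactly those for which this exceeds $K\log g$. To complete bases $2$ and $3$ along these lines, one would have to bias more than half of the digits.

\appendix
\section{Proof of Lemma~\ref{lem:sieve}}\label{sec:sieve}
Put $z=(X')^{1/5}$. We have
\begin{equation}\label{eq:minorant}
\rho^-(y)=\rho(y)-\sum_{\substack{p\mid y\\z\leq p\leq\sqrt{X'}}}\rho(y/p).
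\end{equation}
Detect the condition $y\equiv p_0\pmod q$ by Dirichlet characters. This expresses the sum as an average over $\chi\bmod q$, and $\chi(mn)$ can be absorbed into the coefficients of \eqref{eq:bilinear} for sums of either type.

The terms of \eqref{eq:minorant} with $p>z^2$ give $O(K)$ type II sums. Every other term is $\pm\rho(y/r)$, where $r$ is $1$ or a prime in $[z,z^2]$. Write $\rho(y/r)=\sum\mu(f)$, summed over the divisors $f$ of $y/r$ whose prime factors are all below $z$. The product $rf$ determines $r$ and $f$, so the terms with $rf\leq z^2$ give $O(K)$ type I sums.

In the remaining terms write $f=p_1\cdots p_j$ with $p_1>\dots>p_j$, and let $i$ be least with $m\coloneqq rp_1\cdots p_i>z^2$. Then $m\leq z^3$. Let $P^-$ denote the least prime factor, so that $P^-(m)=p_i$. Summing over $p_{i+1},\ldots,p_j$ leaves
\[\sum_{z^2<m\leq z^3}a_m\sum_n\ind_{P^-(n)\geq P^-(m)}\,\chi(mn)h(mn),\qquad|a_m|\leq1.\]
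The indicator equals $\int_0^1e(tP^-(n)-tP^-(m))\sum_{0\leq l\leq X'}e(-tl)\dif t$, and the kernel here has $L^1$ norm $O(K)$. This separates the variables. When $m>\sqrt{X'}$ we exchange the roles of $m$ and $n$. Dyadic decomposition then gives $O(K)$ type II sums, and proves the first assertion.

Let $\omega$ be Buchstab's function. The usual asymptotic formula for rough numbers \cite[Section~7.2]{MV}, with the Siegel--Walfisz theorem in place of the prime number theorem, gives
\begin{align*}
{\sum}^*\rho(y)&=(\omega(5)+o(1))\frac X{\varphi(q)\log z},\\
{\sum}^*\rho^-(y)&=\Big(\omega(5)-\int_{1/5}^{1/2}\omega(5-5t)\frac{\mathrm{d}t}t+o(1)\Big)\frac X{\varphi(q)\log z}.
\end{align*}
For $2\leq u\leq3$ we have $\omega(u)=(1+\log(u-1))/u\in[0.5,0.57]$. The relation $u\omega(u)=3\omega(3)+\int_2^{u-1}\omega(t)\dif t$ extends these bounds to all $u\geq2$. It also gives $\omega(5)\geq(2+\log2)/5>0.538$. The integral in the formula for $\sum^*\rho^-$ is at most $0.57\log(5/2)<0.523$, so the main term is positive. As $|\rho^-|\leq3\rho$, the second assertion follows. \qed

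\end{document}
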